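# Critical wetting, pinning and the Harris criterion for percolation and Potts models with a defect line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the subcritical random-cluster model, for any $q\ge1$, with modified edge weights on a line. The line lies in $\mathbb Z^d$ or on the boundary of a half-plane, and its weights may be random. Without disorder, we determine the critical behaviour of the pinning transition in every dimension, as conjectured by Ott and Velenik, and that of the wetting transition of the planar Potts model. With disorder, we prove the predictions of the Harris criterion for the critical point: it moves in every dimension except $d=3$. This includes the marginal case of a planar Ising or Potts interface on a random wall. Disorder also rounds the transition for $d\ge5$.

## 1. Introduction

### The model

Fix $d\ge2$, $q\ge1$ and $0<p<p_c(q,d)$. Let $\mathbb G=\mathbb Z\times X$ be the nearest-neighbour graph, where $X=\mathbb Z^{d-1}$ (*pinning*), or $d=2$ and $X=\mathbb Z_{\ge0}$ (*wetting*). Statements about $d=2$ cover both cases. The first coordinate $v_1$ of a vertex $v$ is its *level*. The defect line $\mathcal L=\mathbb Z\times\{0\}$ has edges $e_i=\{(i,0),(i+1,0)\}$.

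Let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d., bounded and centred, with law $\mathbb P$. The *pure* model is the case $\eta\equiv0$. For $h\in\mathbb R$ put
$$\beta_{e_i}=h+\eta_i,\qquad \beta_e=\beta:=\log\frac p{1-p}\quad\text{for all other edges.}$$
Let $\phi$ be the infinite-volume free random-cluster measure with weights $q^{\#\text{clusters}}\prod_{e\text{ open}}e^{\beta_e}$. Let $\xi>0$ be the inverse correlation length, along the axis, of the model on $\mathbb Z^d$ without defect. Define
$$Z_n=e^{\xi n}\phi\big(0\leftrightarrow(n,0)\big),\qquad F_{\rm a}(h)=\lim_n\tfrac1n\log\mathbb EZ_n,\qquad F_{\rm q}(h)=\lim_n\tfrac1n\log Z_n\ \text{ a.s.}$$
The annealed and quenched free energies $F_{\rm a},F_{\rm q}$ vanish up to finite critical points $h_{\rm a}\le h_{\rm q}$ and are positive beyond them (Section 2).

For $q=1$ this is percolation with a line of defects. For integer $q\ge2$ on $\mathbb Z^d$, $\xi-F_{\rm q}$ is the inverse correlation length of the Potts model along the defect.

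In the plane, duality gives an interface interpretation at every temperature below the critical one. For wetting, put Potts spins on the faces of the half-plane, with coupling $J_e$ across $e$ given by $e^{J_e}-1=qe^{-\beta_e}$. Give the wall colour 2 along $[0,n]$, and use colour 1 on the rest of the boundary. Then $e^{-\xi n}Z_n$ is the partition function divided by the monochromatic one, and $F_{\rm q}=0$ means complete wetting. For $q=2$ this is the Ising model with a random boundary field.

### Results

**Theorem 1 (pure and annealed models).** The following asymptotics hold as $\delta\downarrow0$ and $n\to\infty$. Each $C$ is a positive finite constant depending on the parameters.

| | $F_{\rm a}(h_{\rm a}+\delta)$ | $\mathbb EZ_n$ for $h<h_{\rm a}$ | $\mathbb EZ_n$ at $h_{\rm a}$ |
|---|---|---|---|
| $d=2,4$ | $\sim C\delta^2$ | $\sim Cn^{-3/2}$ | $\sim Cn^{-1/2}$ |
| $d=3$ | $e^{-(C+o(1))/\delta}$ | $\sim C/(n\log^2n)$ | $\sim C/n$ |
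| $d=5$ | $\sim C\delta/\log(1/\delta)$ | $\sim Cn^{-2}$ | $\sim C/\log n$ |
| $d\ge6$ | $\sim C\delta$ | $\sim Cn^{-(d-1)/2}$ | $\to C$ |

**Theorem 2 (disorder).** Assume $\operatorname{Var}\eta_0>0$.

1. If $d=2$ or $d\ge4$, then $h_{\rm q}>h_{\rm a}$.
2. If $d=3$, then $h_{\rm q}=h_{\rm a}$.
3. In all cases $F_{\rm q}(h_{\rm q}+\delta)\le C\delta^2$ for small $\delta>0$. Thus disorder changes the critical exponent for $d\ge5$, and removes the first-order transition for $d\ge6$.

For percolation, the annealed model is the pure model with the mean edge probability. On $\mathbb Z^2$, a line of constant probability $p'>p$ always pins the cluster [FIV]. By Theorem 2, a random line whose mean exceeds $p$ by a small enough amount does not. On $\mathbb Z^3$, a random line pins exactly when its mean exceeds $p$.

### Previous results

The pure planar Ising case was solved exactly by Abraham [A] and McCoy and Perk [MP].

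Friedli, Ioffe and Velenik [FIV] for $q=1$, and Ott and Velenik [OV] for $q\ge1$, treated the pure model on $\mathbb Z^d$. They proved that the critical point equals $\beta$ exactly when $d\le3$. In those dimensions they obtained the first column of the table with non-matching constants. They left open the critical behaviour for $d\ge4$, the unpinned asymptotics, wetting and disorder. The orders in the first column for $d\ge4$, and those in the second column, were conjectured in [OV].

Ioffe, Ott, Velenik and Wachtel [IOVW] proved an invariance principle for a Potts interface along a wall. They also stated the planar $n^{-3/2}$ law, with details omitted, for $h<\beta$ (and for $h=\beta$ in the half-plane).

To my knowledge, disorder relevance for pinning has been proved only in effective models, where the interface is replaced by a random walk, a renewal process or a height function. For renewal models:

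- relevance is proved in [AZ1, DGLT];
- the analogue of Theorem 2(2) is in [AZ2];
- smoothing is in [GT, CdH];
- the marginal case, which corresponds to $d=2,4$, was disputed by Forgacs et al. [FLNO] and Derrida, Hakim and Vannimenus [DHV]. It was settled by Giacomin, Lacoin and Toninelli [GLT] and sharpened by Berger and Lacoin [BL].

Theorem 2 proves the shift predicted in [DHV] for the lattice models themselves. We do not determine the size of the shift, the exact quenched exponent, or scaling limits of the cluster.

### Method

We write $Z_n$ exactly as a renewal partition function (Sections 3–5). The representation remains under control at the critical point, which need not be close to $\beta$.

The weight of an excursion depends on all the disorder along it, with no definite sign, so the theorems for effective models do not apply. We use the fractional-moment scheme of [DGLT, GLT], but replace its multilinear change of measure by a test statistic of fixed finite range (Lemma 8).

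## 2. Preliminaries

We use the FKG inequality, monotonicity in weights and boundary conditions, the domain Markov property and finite energy; see [G]. The parameter $h$ ranges over a compact interval, and constants $c,C$ do not depend on the realization of $\eta$. We write $|\cdot|$ for the sup norm, $\Lambda_r(v)$ for the box of radius $r$ around $v$ in $\mathbb G$, and $\partial\Lambda_r(v)$ for its vertices at distance $r$.

The only deep input is exponential decay in wired boxes:
$$\phi^{\rm wired}_{\Lambda_r(v)}\big(v\leftrightarrow\partial\Lambda_r(v)\big)\le Ce^{-cr}.\tag{1}$$
For boxes avoiding $\mathcal L$ this is [DRT]. For $v\in\mathcal L$ and any finite constant weight on $\mathcal L$, it is [OV, Remark 3.1]. For other $v$, fix a small $\varepsilon$. If $\Lambda_{\varepsilon r}(v)$ avoids $\mathcal L$, use the first case. Otherwise join $v$ to $\mathcal L$ at cost $e^{C\varepsilon r}$ and use the second. Monotonicity extends (1) to all $\eta$, subgraphs and boundary conditions.

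By the usual block argument, (1) gives an exponential tail for the cluster volume. Indeed, a cluster with $N$ vertices meets a connected set of at least $N/r^d$ blocks of side $r$. A fixed fraction of these are well separated, and each is the source of an arm of length $r$, whose conditional probability is small for large $r$.

**Free energies.** By FKG, $\log Z_n$ is a superadditive process. The annealed measure $P=\mathbb E\phi$ is positively associated, by FKG and Harris' inequality for $\eta$. Hence both free energies exist, and
$$F_{\rm a}=\sup_n\tfrac1n\log\mathbb EZ_n\ \ge\ F_{\rm q}=\sup_n\tfrac1n\mathbb E\log Z_n.$$
They are nondecreasing and lower semicontinuous in $h$.

Chaining connections inside large free boxes that avoid $\mathcal L$ gives $F_{\rm q}\ge0$. Monotonicity gives $F_{\rm a}=0$ for very negative $h$, and opening $\mathcal L$ gives $F_{\rm q}>0$ for large $h$. So $h_{\rm a},h_{\rm q}$ are finite, and $F_{\rm a}(h_{\rm a})=F_{\rm q}(h_{\rm q})=0$.

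**A priori bounds.** For $h\le h_{\rm a}$,
$$P(u\leftrightarrow v)\le e^{-\xi|u_1-v_1|},\qquad\sum_{v:\,v_1=u_1+n}P(u\leftrightarrow v)\le C(n+1)^de^{-\xi n}.\tag{2}$$
To see this, let $u'$ be the reflection of $u$ in the level of $v$. Positive association, symmetry and finite energy give
$$P(u\leftrightarrow v)^{2j}\le P\big(u\leftrightarrow u+j(u'-u)\big)\le C_ue^{-2j\xi|u_1-v_1|}.$$
Let $j\to\infty$. The second bound follows from the first and (1).

**A Russo inequality.** As in [FIV, OV], for an increasing event $A$,
$$\partial\phi(A)/\partial\beta_e\ge c\,\phi(A,\ e\text{ pivotal}).\tag{3}$$
Indeed, the derivative is $\phi(e\text{ open})\phi(e\text{ closed})[\phi(A\mid e\text{ open})-\phi(A\mid e\text{ closed})]$. By monotonicity, $\phi(A\mid e\text{ closed})\le\phi(A,\ e\text{ not pivotal}\mid e\text{ open})$.

## 3. An exact factorization

The construction is a spatial version of the random memory lengths of [CFF] and [OV].

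An *animal* is a finite connected subgraph $\mathcal C=(V,E)$. For a finite set $U\not\ni v$ put
$$\psi(v,U)=\phi(v\text{ is isolated}\mid\text{all vertices of }U\text{ are isolated}).$$
Closing the edges of $\mathcal C$ shows that, for every total order $\prec$ on $V$,
$$\phi(\mathcal C\text{ is a cluster})=q\prod_{e\in E}e^{\beta_e}\prod_{v\in V}q^{-1}\psi(v,\{u\prec v\}).\tag{4}$$

**Lemma 3.** We can write $\psi(v,U)=\sum_{r\ge0}\Delta_r(v,U)$, where $\Delta_0$ is a constant, $\Delta_r$ depends only on the weighted graph $\Lambda_r(v)$ and on $U\cap\Lambda_r(v)$, and
$$0<\Delta_r\le Ce^{-c_0r},\qquad|\partial_h\log\Delta_r|\le C.$$

*Proof.* For $r\ge1$, let $\psi_r$ be the probability that $v$ is isolated in the wired box $\Lambda_r(v)$ with the edges touching $U$ deleted. Let $\psi_0>0$ be a constant lower bound for $\psi_1$. Then $\psi_r$ increases to $\psi$. The monotone coupling of the wired and free boxes and (1) give $\psi-\psi_r\le Ce^{-cr}$.

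Put $\delta_0=0$ and $\delta_r=\psi_r-\psi_{r-1}\in[0,Ce^{-cr}]$. The box contains at most $2r$ edges of $\mathcal L$, so $|\partial_h^2\delta_r|\le Cr^2$. Taylor's formula with step $e^{-cr/2}$ gives $|\partial_h\delta_r|\le Cr^2e^{-cr/2}$. For $c_0=c/4$, take
$$\Delta_r=\delta_r+\psi_0(1-e^{-c_0})e^{-c_0r}.\qquad\square$$

We use the same $\psi_0$ and $c_0$ for the model without defect.

A *decorated animal* $\Gamma$ is an animal with radii $r_v\in\mathbb Z_{\ge0}$. Its *boxes* are the $\Lambda_{r_v}(v)$, and its size is $\|\Gamma\|=\sum_v(1+r_v)$. Its weight is
$$w(\Gamma)=\prod_{e\in E}e^{\beta_e}\cdot\frac1{|V|!}\sum_\prec\prod_{v\in V}q^{-1}\Delta_{r_v}(v,\{u\prec v\}).$$
Averaging over orders preserves the lattice symmetries.

By (4), $q\,w$ is the law of a cluster decorated as follows. Choose a uniform order, and then independent radii with laws $\Delta_r/\psi$. We include this decoration in $\phi$ and $P$.

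A half-integer level is a *cut* of $\Gamma$ if exactly one edge of $\Gamma$ crosses it. It is a *renewal* if, in addition, no box crosses it. Removing the edge $e$ at a renewal leaves decorated animals $\Gamma^-,\Gamma^+$, and
$$w(\Gamma)=w(\Gamma^-)\,e^{\beta_e}\,w(\Gamma^+).\tag{5}$$
This follows from the locality of $\Delta_r$, because the orders induced on the two parts are independent and uniform.

## 4. The mass gap

Let $\mathcal I(u,n)$ be the set of decorated animals that contain $u$, reach level $u_1+n$, and have no renewal between levels $u_1$ and $u_1+n$.

**Proposition 4.** For $h\le h_{\rm a}$ there are $\nu,C>0$ such that, for all $u$ and $n\ge0$,
$$\sum_{\Gamma\in\mathcal I(u,n)}\mathbb Ew(\Gamma)\,e^{\nu\|\Gamma\|}\le Ce^{-\xi n}.$$

*Proof.* We follow the general scheme of [CIV], coarse-graining and then surgery, using only (1) and (2). Assume $u_1=0$ and $n$ large.

The size of the decorated cluster of $u$ has an exponential tail. So for small $\nu$ and large $M$, the terms with $\|\Gamma\|>Mn$ satisfy the bound. It suffices to prove
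$$P\big(\mathcal I(u,n),\ |V|\le Mn\big)\le Ce^{-(\xi+c)n},\tag{6}$$
and then decrease $\nu$ so that $\nu M\le c$. Call an event *negligible* if it obeys a bound of the form (6).

**Step 1: many cross-sections are small.** Take $\ell=m^2$ with $m$ large and even, and put $N=\lfloor n/\ell\rfloor$. Fix a large integer $A$, independent of $\ell$. For $0\le j<N$ we define two kinds of events. All boxes are intersected with $\mathbb G$.

For $a=(j\ell+m,y)$, let
$$Q(a)=[j\ell+m,(j+1)\ell-m]\times\{y':|y'-y|\le A\ell\}.$$
Let $E(a)$ be the event that $a$ is connected inside $Q(a)$ to its right face or to a point with $|y'-y|=A\ell$. By (1) and (2), $P(E(a))\le C\ell^de^{-\xi(\ell-2m)}$.

For $b$ at the *middle level* $j\ell+\ell/2$, let $Q(b)=\Lambda_{\ell/4}(b)$ and $E(b)=\{b\leftrightarrow\partial Q(b)\}$. Then $P(E(b))\le Ce^{-c\ell/4}$.

Let $Q^+$ be $Q$ enlarged by $m-1$. For either kind of event,
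$$\phi(E\mid\text{edges outside }Q^+)\le2\phi^{\rm free}_{Q^+}(E)\le2\phi(E).\tag{7}$$
Indeed, given the edges in $Q$ and outside $Q^+$, the probability that $Q\leftrightarrow\partial Q^+$ is at most $C\ell^de^{-cm/4}\le1/2$, by (1). If there is no such connection, revealing the clusters of $\partial Q^+$ leaves a free measure on a subgraph of $Q^+$ containing $Q$.

The middle term of (7) depends only on the disorder in $Q^+$. Hence, when the enlarged boxes are disjoint, $P(\bigcap E_i)\le\prod2P(E_i)$.

Call a middle level *thin* if the cluster's vertices at that level form a set of diameter at most $D=2(A+1)\ell$. A cluster reaching level $n$ contains, for each $j$, a vertex $a_j$ for which $E(a_j)$ occurs. If the $j$th middle level is not thin, it also contains a vertex $b_j$ at that level at transverse distance more than $(A+1)\ell$ from $a_j$. Then $E(b_j)$ occurs. All the enlarged boxes are disjoint.

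If $|V|\le Mn$, list these at most $2N$ points along a tour of a spanning tree from $u$. Their increments have total length at most $2Mn$. So the number of possible lists is at most
$$2N\,e^{2Mn/\ell}\Big(\sum_{z\in\mathbb Z^d}e^{-|z|/\ell}\Big)^{2N}=e^{O(n\log\ell/\ell)}.$$
The probability that $|V|\le Mn$, level $n$ is reached, and at least $N/2$ middle levels are not thin is therefore at most
$$C_\ell\exp\big(-\xi n-cn/8+O(n/\sqrt\ell)\big).$$
Fix $\ell$ so large that this is negligible.

**Step 2: many cuts.** Let $\mathcal B$ be the set of animals that contain $u$, reach level $n$, and have at least $N/2$ thin levels but fewer than $J=\lceil\delta n\rceil$ cuts in $(0,n)$.

At a thin level $t$, select an edge $\{(t,y),(t+1,y)\}$ of the animal by a fixed rule, and put $T=\{y'\in X:|y'-y|\le D\}$. Add all vertices and edges of $\{t\}\times T$ and of $\{t+1\}\times T$. Delete all other edges crossing $t+\frac12$. The result is connected and has a cut at $t+\frac12$. The edges crossing the other half-integer levels are unchanged.

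Perform this operation at any $J$ thin levels. By (4) and finite energy, the probability of being a cluster decreases by a factor at most $C^J$. The image has fewer than $2J$ cuts in $(0,n)$, and each modification lies within distance $D$ of a cut edge. So each image arises from at most $4^JC^J$ pairs consisting of an animal and a choice of levels. By (2),
$$\binom{\lceil N/2\rceil}{J}P(\mathcal B)\le C^Jn^de^{-\xi n},$$
with $C$ independent of $\delta$. The binomial coefficient is at least $(N/2J)^J$. Thus $\mathcal B$ is negligible for small $\delta$.

**Step 3: some cut is a renewal.** Condition on $\eta$, on the order, and on a cluster with $|V|\le Mn$ and at least $\delta n$ cuts in $(0,n)$. The radii are independent, have uniform exponential tails, and vanish with probability at least $\Delta_0$.

For large $r_0$, the exponential Markov inequality gives $\sum_v2r_v\mathbf 1_{r_v>r_0}\le\delta n/4$ with probability at least $1-e^{-cn}$. Condition on values of the variables $r_v\mathbf 1_{r_v>r_0}$ satisfying this bound. Boxes of radius greater than $r_0$ then cross at most $\delta n/4$ cuts.

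Call a vertex *near* a cut if its level is within distance $r_0$ of it. At most $\delta n/4$ cuts have more than $8r_0M/\delta$ near vertices. From the cuts in neither exceptional set, choose at least $\delta n/(4r_0)$ at mutual distance at least $2r_0$. Each is a renewal if all its near vertices have radius zero. These events are independent, with probability at least $\Delta_0^{8r_0M/\delta}$.

So the conditional probability of having no renewal is exponentially small. Together with (2), this proves (6). $\square$

## 5. Reduction to a renewal process

### 5.1 The decomposition

Split a decorated animal containing $0$ and $(n,0)$ at its renewals in $(0,n)$. Attach each renewal edge to the piece on its left.

Let $K_{s,t}(x,y)$ be $e^{\xi(t-s)}$ times the total weight of the possible middle pieces from $(s,x)$ to $(t,y)$. Such a piece contains $(s,x)$ and $(t-1,y)$, has its boxes within levels $[s,t-1]$, and has no renewal. It is followed by the edge to $(t,y)$. Define in the same way $A_s(x)$ for first pieces, $B_{t,n}(y)$ for last pieces, and $R_n$ for animals with no renewal in $(0,n)$. The factor $q$ from (4) goes into $A$ and $R$.

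By (5), $Z_n$ equals $R_n$ plus the sum of all products $AK\cdots KB$.

A *contact* is a renewal in $(0,n)$ whose edge lies on $\mathcal L$. Grouping the pieces between contacts gives the exact identity
$$Z_n=r^\eta_n+\sum_{1\le s\le t\le n}a^\eta_s\,Z^\circ_{s,t}\,b^\eta_{t,n},\qquad Z^\circ_{s,t}=\sum_{s=t_0<\dots<t_j=t}\ \prod_{i=1}^jf^\eta_{t_{i-1},t_i}.\tag{8}$$
The nonnegative weights $a^\eta_s$, $f^\eta_{s,t}$, $b^\eta_{t,n}$ depend only on the $\eta_i$ with $i<s$, $s\le i<t$, $i\ge t$ respectively.

For a piece, let $S$ be the set of $i$ such that $e_i$ belongs to the piece or to one of its boxes. Its weight depends only on $(\eta_i)_{i\in S}$, and $|S|\le C\|\Gamma\|$. Introduce two small auxiliary parameters, and replace the weight $w$ of each piece by
$$\bar w=\mathbb E\Big[w\prod_{i\in S}(1+\lambda\eta_i+\mu)\Big].$$
Different pieces have disjoint sets $S$, so this operation respects products. By Lemma 3,
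$$|\nabla_{h,\lambda,\mu}\log\bar w|\le C\|\Gamma\|.\tag{9}$$

From now on $K,A,B,R,f,a,b,r$ denote the averaged quantities. They are sequences indexed by length, and we identify them with their generating series. Let $g$ be the sum of all powers of the restriction of $K$ to $X'=X\setminus\{0\}$. With matrix products taken over $X'$,
$$\begin{aligned}f&=K(0,0)+K(0,\cdot)\,g\,K(\cdot,0),&\qquad a&=A(0)+A\,g\,K(\cdot,0),\\ b&=B(0)+K(0,\cdot)\,g\,B,&r&=R+A\,g\,B.\end{aligned}\tag{10}$$
At $\lambda=\mu=0$,
$$\sum_n\mathbb EZ_n\,z^n=r+\frac{ab}{1-f}.\tag{11}$$

### 5.2 An algebra of sequences

Put
$$k(n)=\begin{cases}(n+2)^{-3/2},&d=2,\\(n+2)^{-1}\log^{-2}(n+2),&d=3,\\(n+2)^{-(d-1)/2},&d\ge4.\end{cases}$$
For a unital Banach algebra $\mathfrak M$, let $\mathcal A(\mathfrak M)$ be the space of sequences $u=(u_n)_{n\ge0}$ for which $u^\sharp=\lim u_n/k(n)$ exists. Its norm is $\sup_n\|u_n\|/k(n)$. Write $\hat u=\sum_nu_n$.

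Since $k$ is summable and regularly varying, splitting a convolution at $n/2$ shows that $\mathcal A(\mathfrak M)$ is a Banach algebra, up to an equivalent norm, and that
$$(uv)^\sharp=u^\sharp\hat v+\hat u\,v^\sharp.\tag{12}$$
The next lemma is a version of a theorem of Chover, Ney and Wainger [CNW].

**Lemma 5.** If $u\in\mathcal A(\mathfrak M)$ has an inverse in $\ell^1(\mathfrak M)$, the inverse lies in $\mathcal A(\mathfrak M)$.

*Proof.* Choose a finitely supported $v$ so close to $u^{-1}$ that $y=1-uv$ has $\ell^1$ norm $\rho<1$. If $j$ indices sum to $n$, one of them is at least $n/j$, and $k(n/j)\le Cj^dk(n)$. Hence $\|y^j\|_{\mathcal A}\le Cj^{d+1}\rho^{j-1}\|y\|_{\mathcal A}$. So $u^{-1}=v\sum_jy^j$ converges in $\mathcal A$. $\square$

### 5.3 The reference walk

Let $K^0_n(y-x)$ be the kernel of the model on $\mathbb Z^d$ without defect. It has the lattice symmetries and, by Proposition 4, exponential tails. Also $K^0_1(y)>0$ for all $y$: take a path within one level, with all radii zero. For the same reason $K_1(x,y)>0$ for all $x,y$.

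The total mass of $K^0$ is one. A larger mass would contradict the second bound in (2). A smaller mass would make $Z_n$ decay exponentially, contradicting the definition of $\xi$.

So $K^0$ is the step law of a directed random walk. Let $K^*$ be the kernel of this walk. In the wetting case, replace its transverse coordinate by its absolute value. Let $g^*$ be the sum of all powers of the restriction of $K^*$ to $X'$.

**Lemma 6.** Each $g^*(x,y)$ lies in $\mathcal A(\mathbb R)$, with norm at most $C(1+|x|)^2(1+|y|)^2$. Moreover $g^*(x,y)^\sharp>0$ for some $x,y$.

*Proof.* It suffices to treat $X=\mathbb Z^{d-1}$, since the wetting kernel is $g^*(x,y)+g^*(x,-y)$. Let $U_n(y)$ be the probability that the walk from the origin visits $(n,y)$.

For $|z|\le1$ and $\theta$ in the torus, the function $1-\sum_{n,y}K^0_n(y)z^ne^{i\theta\cdot y}$ vanishes only at $(z,\theta)=(1,0)$. Near this point its zeros are simple and form a real, even, analytic graph $z(\theta)=1+\sigma|\theta|^2+O(|\theta|^4)$, with $\sigma>0$. Subtracting the pole gives, uniformly in $\theta$,
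$$\sum_yU_n(y)e^{i\theta\cdot y}=\mathbf 1_{\mathcal N}(\theta)\,\alpha(\theta)z(\theta)^{-n}+O(e^{-cn}).\tag{13}$$
Here $\mathcal N=\{z(\theta)<1+\varepsilon\}$ is a small neighbourhood of $0$, and $\alpha$ is positive, even and analytic.

Put $H(y)=U(0)-U(y)$. Fourier inversion and Laplace's method show that $(n+1)^{(d+1)/2}H_n(y)$ converges and is bounded by $C|y|^2$. Thus $H(y)\in\mathcal A$, with norm at most $C|y|^2$.

Let $f^*$ be the law, possibly defective, of the level of first return to $\mathcal L$. Then $1/U(0)=1-f^*$. We claim that $f^*\in\mathcal A$ and $(f^*)^\sharp>0$.

For $d\ge4$, (13) gives $U_n(0)\sim c\,k(n)$, and the claim follows from Lemma 5 and (12).

For $d=2,3$, substitute $t=z(\theta)-1$ in (13). Up to a function analytic in a disc of radius greater than one,
$$U(0)(z)=\int_0^\varepsilon\frac{\rho(t)\,dt}{t+1-z},\qquad\rho(t)=c\,t^{(d-3)/2}(1+O(t)).$$
So $U(0)$ continues analytically to such a disc slit along $[1,\infty)$. It has no zeros in the closed unit disc, since $1-f^*$ is bounded there. Write $\mathsf L=\log\frac1{1-z}$. As $z\to1$ with $|\arg(1-z)|\le3\pi/4$,
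$$\frac1{U(0)}=\begin{cases}c_1(1-z)^{1/2}+O(|1-z|),&d=2,\\c_1\mathsf L^{-1}+c_2\mathsf L^{-2}+O(|\mathsf L|^{-3}),&d=3,\end{cases}$$
with $c_1>0$. The transfer theorem of singularity analysis [FO] allows coefficients to be extracted term by term. It gives $f^*_n\sim c\,k(n)$, which proves the claim.

Decomposing at the first visit to $\mathcal L$,
$$g^*(x,y)=U(y-x)-\frac{U(x)U(y)}{U(0)}=H(x)+H(y)-H(y-x)-H(x)H(y)(1-f^*).$$
This gives the norm bound. If all $g^*(x,y)^\sharp$ vanished, the first identity of (10) for $K^*$ would give $(f^*)^\sharp=0$, a contradiction. $\square$

### 5.4 The excursion weights

**Proposition 7.** Let $h_0\le h_{\rm a}$. Near $(h_0,0,0)$, the sequences $f,a,b,r$ are $C^1$ functions of $(h,\lambda,\mu)$ with values in $\mathcal A(\mathbb R)$, and $f^\sharp>0$. The mass $m(h)=\hat f(h,0,0)$ satisfies
$$m(h)<1\ \text{ for }h<h_{\rm a},\qquad m(h_{\rm a})=1,\qquad m'(h_{\rm a})>0.$$
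If $\operatorname{Var}\eta_0>0$, then $\kappa:=\partial_\lambda\hat f(h_{\rm a},0,0)>0$.

*Proof.* **Step 1: the perturbation is localized.** Let $W=K-K^*$ on $X'\times X'$. Pieces whose boxes avoid $\mathcal L$ have the same weight in both kernels, and cancel. Every other piece of length $n$ from $x$ to $y$ has $\|\Gamma\|\ge\max(n,|x|,|y|)$.

By Proposition 4 and (9), there is $\varepsilon>0$ such that, near $(h_0,0,0)$, $W$ is $C^1$ in the norm
$$\sum_{n,x,y}e^{3\varepsilon(n+|x|+|y|)}|W_n(x,y)|.$$
The analogous statements hold for $K(0,\cdot)$, $K(\cdot,0)$, $A$, $B$ and $R$, since their pieces meet $\mathcal L$.

**Step 2: a bound on $g$.** Work at $(h_0,0,0)$. By (2) and (5), the coefficients of $\sum_jK^j$ are uniformly bounded. So the total weight of first returns to any state $x$ is at most one. For $x\in X'$, the returns through $0$ have positive weight, so those avoiding $0$ have weight less than one. Thus $\hat g(x,x)<\infty$, and $\hat g(x,y)\le\hat g(x,x)/K_1(y,x)<\infty$.

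For $0<z<1$ put $M(z)=\sum_{x,y}e^{-\varepsilon(|x|+|y|)}g(x,y)(z)$, which is finite. The resolvent identity $g=g^*+g^*Wg^*+g^*WgWg^*$ and Lemma 6 give, for every $\rho$,
$$M(z)\le C+C\sum_{x,y}e^{-3\varepsilon(|x|+|y|)}g(x,y)(z)\le C+C\sum_{|x|+|y|\le\rho}\hat g(x,y)+Ce^{-2\varepsilon\rho}M(z).$$
Take $\rho$ large and let $z\uparrow1$. We obtain $M(1)<\infty$.

**Step 3: regularity.** Let $\mathfrak M$ be the algebra of matrices on $X'$ with absolutely summable entries, with a unit adjoined. Let $\mathsf D=\operatorname{diag}(e^{-\varepsilon|x|})$, and put
$$G=\mathsf Dg\mathsf D,\qquad G^*=\mathsf Dg^*\mathsf D,\qquad\tilde W=\mathsf D^{-1}W\mathsf D^{-1}.$$
By Lemma 6 and Step 1, $G^*,\tilde W\in\mathcal A(\mathfrak M)$ and $\tilde W^\sharp=0$. As formal series,
$$G=G^*(1-\tilde WG^*)^{-1},\qquad(1-\tilde WG^*)^{-1}=1+\tilde WG.$$
At $(h_0,0,0)$ the inverse lies in $\ell^1(\mathfrak M)$ by Step 2, and hence in $\mathcal A(\mathfrak M)$ by Lemma 5. Invertibility is an open condition and inversion is smooth. So $G$ is $C^1$ in $\mathcal A(\mathfrak M)$ nearby, and (10) gives the regularity of $f,a,b,r$.

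If $G^\sharp=0$, then $G^*=G(1+\tilde WG)^{-1}$ and (12) would give $(G^*)^\sharp=0$, contradicting Lemma 6. So $g^\sharp$ is nonnegative and nonzero, and
$$f^\sharp=\hat K(0,\cdot)\,g^\sharp\,\hat K(\cdot,0)>0.$$

**Step 4: the derivatives.** Step 2 shows that $m\le1$ on $(-\infty,h_{\rm a}]$. If $m(h_{\rm a})<1$, then by (11) $\mathbb EZ_n$ would be bounded for some $h>h_{\rm a}$. Hence $m(h_{\rm a})=1$.

Let $h_0\le h_{\rm a}$ satisfy $m(h_0)=1$. Let $I_n$ be $e^{\xi n}$ times the $P$-expectation of the number of contacts on the event $\{0\leftrightarrow(n,0)\}$. Then $\sum_nI_nz^n=ab/(1-f)^2$. Each contact is a pivotal edge of $\mathcal L$. So monotonicity and (3) give $\partial_h\mathbb EZ_n\ge cI_n$.

The $\lambda$-derivative of the $n$th coefficient of $r+ab/(1-f)$ is $\sum_i\mathbb E[\eta_iZ_n]$, since indices outside $S$ contribute zero. Each term is nonnegative by monotonicity. Moreover
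$$\mathbb E[\eta_iZ_n]\ge\operatorname{Var}(\eta_0)\,\mathbb E\Big[\inf_{\eta_i}\partial Z_n/\partial\eta_i\Big],$$
with the infimum over the convex hull of the range of $\eta_i$. Changing one $\eta_i$ changes $\phi$ by a bounded density. So (3) bounds the $\lambda$-derivative below by $c\operatorname{Var}(\eta_0)I_n$.

In each of these two inequalities, pass to generating series at $z<1$, multiply by $(1-f(z))^2$, and let $z\uparrow1$. Since $\hat a\hat b>0$, we obtain
$$m'(h_0)\ge c,\qquad\partial_\lambda\hat f\ge c\operatorname{Var}\eta_0.$$
The first inequality also forces $h_0=h_{\rm a}$, because $m\le1$ up to $h_{\rm a}$. $\square$

### 5.5 Proof of Theorem 1

**Below the critical point.** Here $m(h)<1$, so Lemma 5 applies to $1-f$. By (11) and (12), $\mathbb EZ_n/k(n)$ converges to a limit that is at least $\hat a\hat bf^\sharp/(1-m)^2>0$.

**At the critical point.** Now $f$ is an aperiodic probability law with $f_n\sim f^\sharp k(n)$. Let $\bar f_n=\sum_{j>n}f_j$, and let $u=1/(1-f)$ be the renewal sequence. The known renewal theorems give:

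- $u_n\sim1/(\pi n\bar f_n)$ for $d=2,4$ [D];
- $u_n\sim f_n/\bar f_n^{\,2}$ for $d=3$ [N];
- $u_n\sim1/\sum_{j\le n}\bar f_j$ for $d=5$ [E], and for $d\ge6$ by the classical renewal theorem.

In each case $u_n$ is regularly varying and $k(n)\sum_{j\le n}u_j=o(u_n)$. Splitting the convolution in (11) at $n/2$ gives $\mathbb EZ_n\sim\hat a\hat b\,u_n$. This is the third column.

**Above the critical point.** Let $h=h_{\rm a}+\delta$ with $\delta$ small. The series (11) has radius of convergence $e^{-F}$, where $F=F_{\rm a}(h)$, and this radius is the positive root of $f(z)=1$. Hence
$$m'(h_{\rm a})\,\delta\sim m(h)-1=\sum_nf_n(h)(1-e^{-nF})\sim\sum_nf_n(h_{\rm a})(1-e^{-nF}).$$
The last step uses continuity in $\mathcal A$. As $F\to0$, the last sum is asymptotic to a positive multiple of $\sqrt F$ for $d=2,4$, of $1/\log(1/F)$ for $d=3$, of $F\log(1/F)$ for $d=5$, and of $F$ for $d\ge6$. Inverting gives the first column. $\square$

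## 6. The shift of the critical point

In this section $d\ne3$ and $\operatorname{Var}\eta_0>0$. Thus $k(n)\le(n+2)^{-3/2}$.

### 6.1 The size-biased environment

For $h$ near $h_{\rm a}$, a *word* consists of a length $n$ and values $\eta_0,\dots,\eta_{n-1}$, with law $f^\eta_{0,n}\,\mathbb P(d\eta)/m(h)$. Concatenating i.i.d. words gives a renewal process $0=\tau_0<\tau_1<\cdots$ and a sequence $(\eta_i)_{i\ge0}$. Call their joint law $Q_h$, and put $Q=Q_{h_{\rm a}}$.

Under $Q$, also sample the sequence of pieces making up each word, with probability proportional to its weight. Let $S_j$ be the union of the sets $S$ of the pieces of the $j$th word, and let $\mathcal S=\bigcup_jS_j$. By Proposition 7,
$$E_Q|S_1|=\partial_\mu\hat f<\infty,\qquad E_Q\sum_{i\in S_1}\eta_i=\kappa>0.\tag{14}$$

Given the pieces, the $\eta_i$ with $i\notin\mathcal S$ are i.i.d. with their original law, and independent of the others. Define $\eta'$ by resampling the coordinates in $\mathcal S$ from the original law. Then $\eta'$ has law $\mathbb P$ and is independent of the pieces.

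Let $N_n=\max\{j:\tau_j\le n\}$. Since $Q(\tau_j>n)\le jE_Q[\tau_1\wedge n]/n\le Cj/\sqrt n$,
$$Q(N_n\le\delta\sqrt n)\le C(\delta+n^{-1/2}).\tag{15}$$

The next lemma distinguishes $Q$ from $\mathbb P$ without knowing where the renewal process starts. Write $\eta^{(s)}=(\eta_{s+i})_{i\ge0}$.

**Lemma 8.** For every $\varepsilon>0$ and all large $\ell$, there is an event $\mathcal T$, depending only on $\eta_0,\dots,\eta_{2\ell-1}$, such that
$$Q(\eta\in\mathcal T)>1-\varepsilon,\qquad\mathbb P\big(\eta^{(s)}\in\mathcal T\text{ for some }0\le s<\ell\big)\le\varepsilon.$$

*Proof.* For an integer $L$, to be fixed before $\ell$, put
$$Y_i=\sum_{j=1}^L\frac{\eta_{i+j}}{\sqrt j},\qquad\chi_i=\mathbf 1\{Y_i>(\log L)^{2/3}\},\qquad T_\ell=\sum_{0\le i<\ell}\eta_i\chi_i.$$
Primes denote the same functions of $\eta'$.

**Under $\mathbb P$, the statistic is small.** Chebyshev's inequality gives $\mathbb E\chi_i\le C(\log L)^{-1/3}$. The terms $\eta_i\chi_i$ are martingale differences when $i$ runs backwards. By Doob's inequality,
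$$\mathbb P\Big(\max_{0\le s<\ell}|T_\ell(\eta^{(s)})|\ge u\sqrt\ell\Big)\le\frac C{u^2(\log L)^{1/3}}.\tag{16}$$

**Under $Q$, each $\chi_i$ tends to $1$ in probability as $L\to\infty$.** Put $D_n=\sum_{0\le i<n}(\eta_i-\eta'_i)$. The contributions of the words are i.i.d., have mean $\kappa$, and are bounded by $C|S_j|$. By (14) and the strong law, $D_n/N_n\to\kappa$ a.s. Summation by parts gives
$$Y_i-Y'_i\ge c\sum_{j<L}N_j\,j^{-3/2}-\Xi_i,$$
where $\Xi_i$ is a.s. finite and does not depend on $L$.

By (15), $\sum_{j<L}j^{-1}\mathbf 1\{N_j\le\delta\sqrt j\}$ has mean at most $C\delta\log L+C$. By Markov's inequality, with probability at least $1-C\delta-o(1)$,
$$\sum_{j<L}N_j\,j^{-3/2}\ge\tfrac12\delta\log L.$$
Since $\delta$ is arbitrary and $Y'_i$ has variance $O(\log L)$, the claim follows.

**Under $Q$, the statistic is large.** Put $\zeta_i=\eta_i\chi_i-\eta'_i\chi'_i$. This vanishes unless $[i,i+L]$ meets $\mathcal S$. So the sum of $|\zeta_i|$ over the $j$th word is at most $C(L+1)(|S_j|+1)$. The sums of $\zeta_i$ over successive words therefore form an integrable, stationary, ergodic sequence.

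To compute its mean, condition on the pieces. Every $\eta'_i\chi'_i$ is then centred, and so is $\eta_i\chi_i$ for $i\notin\mathcal S$. Thus the mean is
$$\kappa_L=E_Q\sum_{i\in S_1}\eta_i\chi_i.$$
By the previous step, (14) and dominated convergence, $\kappa_L\to\kappa$. For fixed $L$, the ergodic theorem gives
$$(T_\ell-T'_\ell)/N_\ell\to\kappa_L\quad\text{a.s. as }\ell\to\infty.$$
The last, incomplete word is negligible because $|S_j|/j\to0$ a.s.

**Choice of constants.** By (15), choose $\delta$ so that $Q(N_\ell\le\delta\sqrt\ell)\le\varepsilon/4$ for large $\ell$. Put $u=\kappa\delta/4$. Choose $L$ so that $\kappa_L>\kappa/2$ and the right side of (16) is at most $\varepsilon/4$. For large $\ell\ge L$, with $Q$-probability greater than $1-\varepsilon$,
$$T_\ell\ge T'_\ell+\tfrac\kappa2N_\ell\ge-u\sqrt\ell+2u\sqrt\ell.$$
Take $\mathcal T=\{T_\ell\ge u\sqrt\ell\}$. $\square$

### 6.2 Proof of Theorem 2(1)

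By Proposition 7, uniformly for $h$ near $h_{\rm a}$,
$$Q_h(\tau_1=n)\le Ck(n)\ \text{ for all }n,\qquad Q_h(\tau_1=n)\ge ck(n)\ \text{ for large }n.\tag{17}$$

Let $\varepsilon$ be small, and take a large $\ell$ and $\mathcal T$ from Lemma 8. By Lemma 3 and Proposition 4, each $f^\eta_{0,n}$ is continuous in $h$ in $L^1(\mathbb P)$. Since also $m(h)\to1$, the law of a word converges in total variation as $h\downarrow h_{\rm a}$. The event $\mathcal T$ involves at most $2\ell$ words. So we can fix $h>h_{\rm a}$ with
$$Q_h(\eta\notin\mathcal T)\le\varepsilon,\qquad1\le m(h)^\ell\le2.$$
We show that $F_{\rm q}(h)=0$. The constants in (18) below do not depend on $\varepsilon$ or $\ell$.

Divide $\mathbb Z_{\ge0}$ into blocks $[x\ell,(x+1)\ell)$. Write $Z^\circ_{0,n}=\sum_IZ_I$, where $I=\{0=x_1<\dots<x_j\}$ is the set of blocks met by the points $t_i$ in (8). Let $\mathcal V_I$ be the event that the first $j$ blocks visited by $\tau$ are those of $I$. A term of $Z_I$ has at most $\ell j$ factors. So for any event $\mathcal E$ depending on $\eta_0,\dots,\eta_{n-1}$,
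$$\mathbb E[Z_I\mathbf 1_{\mathcal E}]\le2^jQ_h(\mathcal V_I\cap\mathcal E).$$

From its first visit to a block, $\tau$ makes on average at most $1/Q_h(\tau_1\ge\ell)\le C/(\ell k(\ell))$ visits to it. From each of them, it jumps into the block $J\ge2$ places further with probability at most $C\ell k((J-1)\ell)$, by (17). Hence
$$Q_h(\mathcal V_I)\le\pi(I):=\prod_{i<j}C(x_{i+1}-x_i)^{-3/2}.\tag{18}$$

Call a block *rare* if $\eta^{(s)}\in\mathcal T$ for some $s$ in it. This depends only on that block and the next two. We *test* the blocks $x_i$ with $i\equiv1\pmod3$ and $i+3\le j$. There are $j'=\lfloor(j-1)/3\rfloor$ of them, and the tests involve disjoint subsets of $\eta_0,\dots,\eta_{n-1}$. Let $\mathcal R_I$ be the event that at least half of the tested blocks are rare. By Lemma 8,
$$\mathbb P(\mathcal R_I)\le\varepsilon_j:=(2\sqrt\varepsilon)^{j'}.$$

Under $Q_h$, let $\sigma_i$ be the first renewal point in the $i$th visited block. These are stopping times, and $\sigma_{i+3}>\sigma_i+2\ell$. So the events $\{\eta^{(\sigma_i)}\notin\mathcal T\}$, for $i=1,4,7,\dots$, are independent and have probability at most $\varepsilon$. On $\mathcal V_I\cap\mathcal R_I^c$, more than half of the first $j'$ of them occur. Thus
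$$Q_h(\mathcal V_I\cap\mathcal R_I^c)\le\min(\pi(I),\varepsilon_j).$$

By Jensen's and Hölder's inequalities, and since $Q_h(\mathcal V_I)\le\min(\pi(I),1)$,
$$\mathbb EZ_I^{7/8}\le\mathbb E[Z_I\mathbf 1_{\mathcal R_I^c}]^{7/8}+\mathbb E[Z_I]^{7/8}\,\mathbb P(\mathcal R_I)^{1/8}\le2^{j+1}\pi(I)^{3/4}\varepsilon_j^{1/8}.$$
Since $\frac32\cdot\frac34>1$, summing over $I$ gives
$$\sup_n\mathbb E(Z^\circ_{0,n})^{7/8}\le\sum_{j\ge1}C^j\varepsilon_j^{1/8}.$$
The constant $C$ does not depend on $\varepsilon$, so the sum is finite if $\varepsilon$ was chosen small enough.

The three factors in each term of (8) are independent. The weights $r^\eta,a^\eta,b^\eta$ have bounded means by Proposition 7. Hence $\mathbb EZ_n^{7/8}\le Cn^2$, and Jensen's inequality gives $F_{\rm q}(h)=0$. Therefore $h_{\rm q}\ge h>h_{\rm a}$. $\square$

## 7. Dimension three and smoothing

Both remaining statements use the rare-stretch strategy of [GT, AZ2].

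Let $Y_L$ be $e^{\xi L}$ times the probability that $0\leftrightarrow(L,0)$ in the free slab $[0,L]\times X$. It depends only on $\eta_0,\dots,\eta_{L-1}$. For any bounded i.i.d. disorder,
$$\liminf_L\tfrac1L\log Y_L\ge F_{\rm q}\ \text{ a.s.},\qquad\liminf_L\tfrac1L\log\mathbb EY_L\ge F_{\rm a}.\tag{19}$$
Indeed, let $Z_N^{\rho}$ be $Z_N$ computed in the free slab $[-\rho,N+\rho]\times X$. By FKG and finite energy, $Y_L$ is at least $c_{N,\rho}$ times a product of $\lfloor(L-2\rho)/N\rfloor$ translates of $Z_N^\rho$. Apply the ergodic theorem or Harris' inequality, and let $\rho\to\infty$ and then $N\to\infty$.

**Lemma 9.** Suppose $F_{\rm q}(h)=0$. There is $C$ such that, whenever $\pi=\mathbb P(Y_L\ge y)>0$,
$$y\le C/k(L/\pi).$$

*Proof.* Compare with a pure model with very negative $h$. By Theorem 1, $Z_n\ge ck(n)$ for all $n\ge0$ and all $\eta$.

Call a block $[jL,(j+1)L]$ *good* if its translate of $Y_L$ is at least $y$. Blocks are independently good with probability $\pi$. Let $n_N$ be the right endpoint of the $N$th good block, so that $n_N/N\to L/\pi$ a.s.

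Apply FKG to the connections across the good blocks and across the gaps between them. Since $\log k$ is convex and decreasing,
$$Z_{n_N}\ge\big(c\,y\,k(n_N/N)\big)^N.$$
So $F_{\rm q}(h)=0$ forces $c\,y\,k(L/\pi)\le1$. $\square$

**Proof of Theorem 2(2).** Let $d=3$ and $F_{\rm q}(h)=0$. Lemma 9 says that $y\le C(L/\pi)\log^2(L/\pi+2)$. Treating the cases $L/\pi\ge y$ and $L/\pi<y$ separately, we get, for $y\ge1$,
$$\mathbb P(Y_L\ge y)\le CL\,y^{-1}\log^2(y+2).$$
Since $Y_L\le e^{\xi L}$, integration gives $\mathbb EY_L\le CL^4$. By (19), $F_{\rm a}(h)=0$. Hence $h_{\rm q}=h_{\rm a}$. $\square$

**Proof of Theorem 2(3).** For small $\lambda>0$, let $\mathbb P_\lambda$ be the product law whose marginals have density $1+\lambda\eta_i$. Let $F(h,\lambda)$ be its quenched free energy.

Suppose $F:=F(h_{\rm q},\lambda)>0$. By (19), the event $\{Y_L\ge e^{LF/2}\}$ has $\mathbb P_\lambda$-probability at least $1/2$ for large $L$. The relative entropy of $\mathbb P_\lambda$ on $L$ coordinates is at most $C\lambda^2L$. By the entropy inequality, the event has $\mathbb P$-probability at least $\frac14e^{-2C\lambda^2L}$. Apply Lemma 9 at $h_{\rm q}$, use $1/k(n)\le C(n+2)^d$, and let $L\to\infty$. This gives
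$$F(h_{\rm q},\lambda)\le C\lambda^2.\tag{20}$$

It remains to compare the tilt with a shift of $h$, as in [CdH]. In a finite free box, let $\Phi$ be the logarithm of the probability that $0\leftrightarrow(n,0)$. As a function of $x=e^{\beta_{e_i}}$, this probability has the form $(\alpha_1+\alpha_2x)/(\alpha_3+\alpha_4x)$ with nonnegative coefficients. Therefore
$$\frac{\partial\Phi}{\partial\eta_i}=\frac{x(\alpha_2\alpha_3-\alpha_1\alpha_4)}{(\alpha_1+\alpha_2x)(\alpha_3+\alpha_4x)}\ge0.$$
This expression changes by at most a bounded factor as $\eta_i$ varies. Uniformly in $n$ and in the box,
$$\partial_\lambda\mathbb E_\lambda\Phi\ge\operatorname{Var}(\eta_0)\sum_i\mathbb E_\lambda\Big[\inf_{\eta_i}\frac{\partial\Phi}{\partial\eta_i}\Big]\ge c\,\partial_h\mathbb E_\lambda\Phi.$$
Integrate along the segment from $(h_{\rm q}+c\lambda,0)$ to $(h_{\rm q},\lambda)$. Then let the box, and afterwards $n$, tend to infinity. With (20),
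$$F_{\rm q}(h_{\rm q}+c\lambda)\le F(h_{\rm q},\lambda)\le C\lambda^2.\qquad\square$$

## References

[A] D. B. Abraham, Solvable model with a roughening transition for a planar Ising ferromagnet, *Phys. Rev. Lett.* 44 (1980).

[AZ1] K. S. Alexander, N. Zygouras, Quenched and annealed critical points in polymer pinning models, *Comm. Math. Phys.* 291 (2009).

[AZ2] K. S. Alexander, N. Zygouras, Equality of critical points for polymer depinning transitions with loop exponent one, *Ann. Appl. Probab.* 20 (2010).

[BL] Q. Berger, H. Lacoin, Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift, *J. Inst. Math. Jussieu* 17 (2018).

[CdH] F. Caravenna, F. den Hollander, A general smoothing inequality for disordered polymers, *Electron. Commun. Probab.* 18 (2013).

[CFF] F. Comets, R. Fernández, P. A. Ferrari, Processes with long memory: regenerative construction and perfect simulation, *Ann. Appl. Probab.* 12 (2002).

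[CIV] M. Campanino, D. Ioffe, Y. Velenik, Fluctuation theory of connectivities for subcritical random cluster models, *Ann. Probab.* 36 (2008).

[CNW] J. Chover, P. Ney, S. Wainger, Functions of probability measures, *J. Analyse Math.* 26 (1973).

[D] R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997).

[DGLT] B. Derrida, G. Giacomin, H. Lacoin, F. L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, *Comm. Math. Phys.* 287 (2009).

[DHV] B. Derrida, V. Hakim, J. Vannimenus, Effect of disorder on two-dimensional wetting, *J. Stat. Phys.* 66 (1992).

[DRT] H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase transition for random-cluster and Potts models via decision trees, *Ann. of Math.* 189 (2019).

[E] K. B. Erickson, Strong renewal theorems with infinite mean, *Trans. Amer. Math. Soc.* 151 (1970).

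[FIV] S. Friedli, D. Ioffe, Y. Velenik, Subcritical percolation with a line of defects, *Ann. Probab.* 41 (2013).

[FLNO] G. Forgacs, J. M. Luck, Th. M. Nieuwenhuizen, H. Orland, Wetting of a disordered substrate: exact critical behavior in two dimensions, *Phys. Rev. Lett.* 57 (1986).

[FO] P. Flajolet, A. Odlyzko, Singularity analysis of generating functions, *SIAM J. Discrete Math.* 3 (1990).

[G] G. Grimmett, *The Random-Cluster Model*, Springer, 2006.

[GLT] G. Giacomin, H. Lacoin, F. L. Toninelli, Marginal relevance of disorder for pinning models, *Comm. Pure Appl. Math.* 63 (2010).

[GT] G. Giacomin, F. L. Toninelli, Smoothing effect of quenched disorder on polymer depinning transitions, *Comm. Math. Phys.* 266 (2006).

[IOVW] D. Ioffe, S. Ott, Y. Velenik, V. Wachtel, Invariance principle for a Potts interface along a wall, *J. Stat. Phys.* 180 (2020); arXiv:2001.04737.

[MP] B. M. McCoy, J. H. H. Perk, Two-spin correlation functions of an Ising model with continuous exponents, *Phys. Rev. Lett.* 44 (1980).

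[N] S. V. Nagaev, The renewal theorem in the absence of power moments, *Theory Probab. Appl.* 56 (2012).

[OV] S. Ott, Y. Velenik, Potts models with a defect line, *Comm. Math. Phys.* 362 (2018); arXiv:1706.09130.
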